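# Global Balance Can Be Exponentially Faster than Detailed Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general recipes for Markov chain Monte Carlo (MCMC) produce samplers that are easy to run backwards. A Metropolis–Hastings kernel is its own time reversal, a lifted sampler is reversed by flipping a momentum, and a diffusion is reversed by changing the sign of its curl matrix. We show that this restriction can cost an exponential factor. We construct a sampler that leaves *every* target invariant, and a family of smooth targets on $\mathbb R^d$ on which it mixes in a constant number of steps, using at most 20 density evaluations per step on average. On this family, any sampler that guarantees detailed balance needs $2^{\Omega(d)}$ evaluations to change mode, even if it is given all derivatives. The same holds for lifted samplers. Two further results delimit the phenomenon. Invariance itself can be exponentially more expensive than approximate sampling. On the other hand, on finite spaces, a sampler with a hard budget of $q$ evaluations per step can always be reversed exactly with $(2q)^q$ expected evaluations, however large the space.

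## 1 Introduction

An MCMC sampler is usually obtained from a recipe, that is, a construction that guarantees the right invariant distribution whatever the target. The Metropolis–Hastings rule and its involutive form [21, 19, 1] enforce detailed balance. Lifted and piecewise deterministic samplers [8, 4, 2] enforce it up to a change of sign in a velocity. Ma, Chen and Fox [16] parametrize diffusions by a positive semidefinite matrix $D$ and a skew-symmetric matrix $Q$, and show that this covers the diffusions with a given stationary density.

Only global balance is needed for correctness, and much work has asked what can be gained by dropping detailed balance [8, 11]. The known limits are quadratic. Lifting reduces mixing or relaxation times by at most a square root, up to logarithmic factors [5, 9]. More generally, a chain $K$ has the same conductance as the reversible chain $(K+K^*)/2$, where $K^*$ is the time reversal, so Cheeger's inequality bounds the loss from symmetrizing.

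These comparisons assume that $K^*$ is available. For the recipes above it is, but a general algorithm need not come with a way of drawing its own past. The completeness theorem of [16] does not address this, since it concerns one target at a time and does not count evaluations. Existing lower bounds do not address it either. They concern particular samplers [14], a particular form of accept–reject step [22], or the sampling problem with no invariance constraint [20, 23]. This leaves a basic question: *are the known recipes complete as algorithms, in the sense that every valid MCMC method is matched by a reversible or lifted one at polynomial cost?*

We show that they are not. The gap can be as large as $O(1)$ against $2^{\Omega(d)}$ evaluations (Theorem 2 and Corollary 5). To our knowledge, this is the first superpolynomial separation between the two balance conditions for algorithms that are valid on every target. We also separate all invariant kernels from approximate samplers (Theorem 3). Finally, we prove that detailed balance *is* complete, up to a factor independent of dimension, on finite spaces with a hard budget per step (Theorem 4).

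One-way motion is easy to arrange on a single target, by letting each mode point to the next. The difficulty is to remain invariant on all other targets, including those whose pointers collide. Our sampler moves with the help of a random witness, which it then discards, keeping only a hash of it. The hash is exactly uniform for every target, which gives invariance. Undoing the move requires inverting the hash.

Several ingredients are classical: slice variables [18], first-return chains [13] (used reversibly for sampling in [17]), Feistel maps [15], and the inner product extractor [7]. A rare brute-force step that removes a small bias appears in [10]. Random labels that confine an algorithm to a tree appear in [6], and one-way functions built from coordinatewise oracle lookups appear in [24].

The hard targets are artificial. They are multimodal, and they store information in the digits of the density. Our results are therefore statements about what a recipe can guarantee, and we make no claim of practical speed.

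## 2 Exact Samplers as Black-Box Algorithms

A *target* is a smooth potential $U:\mathbb R^d\to\mathbb R$ with $e^{-U}$ integrable, and $\pi_U\propto e^{-U}$. A *sampler* is a randomized algorithm that receives $\theta$, evaluates $U$ at adaptively chosen points, halts almost surely, and returns $\theta'$. We write $K_U$ for its kernel. With $\theta\sim\pi_U$, the sampler is

- *exact* if $\theta'\sim\pi_U$ for every $U$;
- *reversible* if $(\theta,\theta')$ and $(\theta',\theta)$ have the same law for every $U$.

Its *cost* $q_U$ is the expected number of queries when $\theta\sim\pi_U$. For an exact sampler, the time reversal $K_U^*$ is the conditional law of $\theta$ given $\theta'$.

In the lower bounds, a query returns $U$ and all its derivatives, computation is free, and the sampler may be designed for the hard family. Our own sampler uses only values. We write $\sigma(\theta)\in\{0,1\}^d$ for the sign pattern of $\theta$, and call $(|\theta_i|)_{i\le d}$ its *magnitudes*. Throughout, $d$ is sufficiently large.

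### 2.1 Devising an Exact Sampler That Cannot Be Run Backwards

Let $m=\lfloor (d-4)/16\rfloor$ and $p=2^m$. Let $\mathbb F$ be the field with $p$ elements, and let $\Lambda=\{0,1\}^{3m}$ be a set of *labels*, with bitwise addition.

We read the first four bits of a sign pattern as a type, and the remaining bits as data padded with zeros. One type encodes the *state patterns* $(s,a,b)\in\mathbb F\times\Lambda\times\Lambda$. Fourteen other types encode the addresses of tables
$$O_1,\dots,O_{12}:\mathbb F^2\to\mathbb F,\qquad G,H:\mathbb F\times\mathbb F^{12}\times\Lambda\to\Lambda .$$
Every target defines such tables, as follows. Let $e_y\in\{\pm1\}^d$ be the point with sign pattern $y$. The entry at address $y$ consists of the first $m$, or $3m$, binary digits of the fractional part of $U(e_y)-U(0)-d/2$.

A *witness* is a pair $(s,u)\in\mathbb F\times\mathbb F^{12}$, and its hash is
$$F(s,u)=\sum_{j=1}^{12}O_j(s,u_j)+\sum_{i=1}^{6}u_{2i-1}u_{2i}.\tag{1}$$

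**Lemma 1.** *For every target and every $s$, one can draw $u$ so that $F(s,u)$ is exactly uniform on $\mathbb F$, and compute $F(s,u)$, by reading at most 13 table entries in expectation.*

*Proof.* First let $u$ be uniform, and let $\psi$ be a nontrivial additive character of $\mathbb F$. The matrix $(\psi(xy))_{x,y}$ has orthogonal rows, so its norm is $\sqrt p$. Hence $|\mathbb E f(x)g(y)\psi(xy)|\le p^{-1/2}$ for independent uniform $x,y$ and all $f,g$ bounded by 1. The expectation $\mathbb E\psi(F(s,u))$ is a product of six such terms, so it is at most $p^{-3}$ in absolute value. By Fourier inversion, $\mu(z)=\mathbb P(F(s,u)=z)$ satisfies $|p\mu(z)-1|\le p^{-2}$, whatever the tables are. Therefore
$$\rho(z)=p^2\big[\,1/p-(1-p^{-2})\mu(z)\,\big]$$
is a probability distribution, and $\mu(z)>0$ for all $z$.

With probability $1-p^{-2}$, take $u$ uniform. Otherwise read all $12p$ entries $O_j(s,\cdot)$, draw $z\sim\rho$, and take $u$ uniform among the solutions of $F(s,u)=z$. The hash then has law $(1-p^{-2})\mu+p^{-2}\rho$, which is uniform. The expected number of entries read is at most $12+12/p$. ∎

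The *base move* $B$ acts on sign patterns. It fixes every pattern that is not a state pattern. From $(s,a,b)$, it draws $u$ by Lemma 1 and moves to
$$s'=F(s,u),\qquad a'=b+G(s,u,a),\qquad b'=a+H(s,u,a').\tag{2}$$
The witness is then forgotten.

> **Algorithm 1** (one step from $\theta$)
> 1. Keep the signs. Propose the magnitudes of a fresh $N(0,I)$ vector, and accept or reject by the Metropolis–Hastings rule.
> 2. Draw the level $\ell=U(\theta)+\mathrm{Exp}(1)$.
> 3. Keep the magnitudes. Apply $B$ to the signs once, and repeat until the resulting point satisfies $U\le\ell$. Return that point.

**Theorem 1.** *Algorithm 1 halts almost surely and is exact.*

*Proof.* We first show that $B$ is doubly stochastic for every target. For a fixed witness, $(a,b)\mapsto(a',b')$ is a bijection, with inverse $a=b'+H(s,u,a')$ and $b=a'+G(s,u,a)$. If $(s,a,b)$ is uniform, then $(a,b)$ is independent of the witness. So $(a',b')$ is uniform and independent of the witness, and $s'$ is uniform by Lemma 1.

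Step 1 preserves $\pi_U$. After step 2, the pair $(\theta,\ell)$ has density proportional to $e^{-\ell}\mathbf 1\{U(\theta)\le\ell\}$. Given $\ell$ and the magnitudes, the sign pattern is thus uniform on the set $S$ of patterns with $U\le\ell$.

Step 3 is the first-return chain of $B$ on $S$. Every state of a finite doubly stochastic chain is recurrent, so the return occurs almost surely. The column sums of the first-return matrix are the return probabilities of the transposed chain, so they also equal 1. Hence step 3 preserves the uniform law on $S$. ∎

### 2.2 Incompleteness of Detailed Balance

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ that vanishes on $[0,1/2]$ and equals 1 on $[1,\infty)$. Put $\chi(\theta)=\prod_i\chi_0(100d|\theta_i|)$. An *orthant target* is a standard Gaussian reweighted orthant by orthant:
$$U(\theta)=\tfrac12\|\theta\|^2+\chi(\theta)\,W(\sigma(\theta)).\tag{3}$$
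Here $W=-2d$ on a nonempty set of patterns called *modes*, and $W\in[0,1)$ on all other patterns. These potentials are smooth, with $\|\nabla^2U\|=O(d^4)$. The union $\mathcal R_U$ of the mode orthants has $\pi_U$-probability at least $1-e^{-d}$ (Section A).

**Theorem 2.** *There is a finite family $\mathcal F$ of orthant targets, each with $p$ modes of equal mass, with the following properties.*

*(a) For every $U\in\mathcal F$, Algorithm 1 has cost $q_U\le20$. For every $\theta\in\mathcal R_U$ and $t\ge1$, it satisfies*
$$\|K_U^t(\theta,\cdot)-\pi_U\|_{\rm TV}\le100^{-t}+e^{-d}.$$

*(b) For every sampler that is reversible on all orthant targets, there is $U\in\mathcal F$ such that, with $\theta\sim\pi_U$,*
$$\mathbb P\big(\sigma(\theta')\ne\sigma(\theta)\big)\le(q_U+1)\,2^{-d/500}.\tag{4}$$

So the stationary reversible chain stays in its first orthant for $t$ steps, except with probability $t(q_U+1)2^{-d/500}$. Testing with the indicator of half of the modes shows that its spectral gap is at most $5(q_U+1)2^{-d/500}$.

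The proof, given in the Supplement, compares two kinds of target. On $\mathcal F$, the base move jumps to a uniformly random mode. On the second kind, the modes are arranged in hidden layers, and the base move advances by one layer. Moving back a layer requires inverting (1), so on these targets a reversible sampler cannot move forward either. With fewer than exponentially many queries the two kinds look the same, so the sampler is also stuck on $\mathcal F$.

On $\mathcal F$ itself, the modes visited by Algorithm 1 are independent, so the flow between modes happens to be symmetric. What cannot be afforded is a *guarantee* of symmetry. On the layered targets the flow is truly one-way, and there (4) holds even for samplers that are reversible only on those targets.

Global balance is in turn a serious restriction.

**Theorem 3.** *There is a finite family $\mathcal F'$ of orthant targets, each with $p$ modes of equal mass, on which one query suffices to draw a point within total variation $e^{-d}$ of $\pi_U$. Yet for every sampler that is exact on all orthant targets, (4) holds for some $U\in\mathcal F'$.*

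### 2.3 Completeness Under a Hard Budget

Algorithm 1 has a small expected cost on $\mathcal F$, but no deterministic bound on its number of queries. Slice and rejection samplers share this feature, and the competitors in Theorem 2 are allowed it too. The next theorem shows that it matters.

The theorem concerns finite spaces, with the same definitions as above. Theorems 1 and 2 also hold on the finite space $\{0,1\}^d$: drop the magnitudes, take $U=W$, and read table entries from $U(y)-U(y_0)$ for an unused pattern $y_0$.

**Theorem 4.** *Let a sampler on a finite set $\mathcal X$ be exact for every $U:\mathcal X\to\mathbb R$. Suppose that every run evaluates $U$ at no more than $q$ states, including its input and its output.*

*(a) The time reversal $K_U^*$ can be simulated exactly with at most $(2q)^q$ expected queries, for every $U$ and from every state.*

*(b) For some $M\le(2q)^q$ depending only on $q$, the kernel $(1-\frac1M)I+\frac1{2M}(K_U+K_U^*)$ is that of a reversible sampler making at most $q$ queries on every run.*

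In particular, the reversible kernel $(K_U^*)^tK_U^t$ can be run with $t(q+(2q)^q)$ expected queries. Its spectral gap is $1-\|K_U^t\|^2$, where the norm is taken on mean-zero functions in $L^2(\pi_U)$. For fixed $q$, irreversibility therefore gains only a constant factor, independent of $\mathcal X$.

The closest result we know is the argument of Blum and Impagliazzo [3], which finds a unique short certificate with quadratically many queries. Here the certificates are weighted and may overlap, as in the partition bound of Jain and Klauck [12].

## 3 Applying the Theory to Existing Samplers

Most nonreversible methods use auxiliary variables. Theorem 2 extends to them as follows.

**Corollary 5.** *Let a kernel on pairs $(\theta,r)$ preserve a law with $\theta$-marginal $\pi_U$, for every orthant target. Suppose that black-box algorithms perform three operations: drawing $r$ given $\theta$, a step of the kernel, and a step of its time reversal. Let $q_U$ be their total expected cost at stationarity. Then for some $U\in\mathcal F$, the stationary chain changes orthant within $t$ steps with probability at most $t(q_U+1)2^{-d/500}$.*

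*Proof.* Given $\theta$, draw $r$, take a forward or a backward step according to a fair coin, and discard $r$. This sampler is reversible. It changes orthant with the same probability as one step of the original chain. Apply (4) and a union bound. ∎

**Metropolis–Hastings and Hamiltonian Monte Carlo.** Theorem 2(b) applies to every involutive kernel [19, 1] whose auxiliary variables are redrawn at each step. This includes random walk Metropolis, the Metropolis-adjusted Langevin algorithm, Hamiltonian Monte Carlo and its Riemannian version, with any choice of proposal. Exact minibatch Metropolis–Hastings methods [22] are covered by taking all summands equal to $U/n$.

**Lifted and piecewise deterministic samplers.** These satisfy $K^*=SKS$ for a known involution $S$, such as a velocity flip [2]. A backward step costs the same as a forward step, so Corollary 5 applies. It also applies to compositions of such kernels, which are reversed by reversing each factor and their order.

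**Diffusion samplers.** The time reversal of the diffusion of [16] with matrices $(D,Q)$ is the one with $(D,-Q)$. Corollary 5 therefore covers any exact simulation scheme that works for both signs of $Q$, provided that the auxiliary variables can be drawn given $\theta$. Unadjusted discretizations, including the usual stochastic gradient samplers, are not exact and are not covered.

**Learned proposals.** Suppose a proposal is trained with $P$ queries, independently of the current state, and then used in a Metropolis–Hastings step. Counting the training as part of the step only replaces $q_U$ by $q_U+P$ in (4). Theorem 3 shows that even a nearly perfect generator, available at the cost of one query, cannot always be turned into an efficient exact kernel.

**Summary.** All of these exact constructions come with a cheap time reversal, and Algorithm 1 is exponentially faster than each of them on some target in $\mathcal F$. Corollary 5 does not cover auxiliary variables that cannot be drawn cheaply given $\theta$, such as further replicas of the chain.

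## 4 Conclusion

Among black-box algorithms, reversible MCMC can be exponentially slower than exact MCMC, and exact MCMC can be exponentially slower than approximate sampling. Hence no recipe that supplies a cheap time reversal along with its kernel is complete. On finite spaces with a constant hard budget per step, the first gap disappears.

We have not determined whether the factor $(2q)^q$ in Theorem 4 can be made polynomial, or whether that theorem extends to $\mathbb R^d$ with derivative queries. It is also open whether discarding witnesses helps on targets that arise in statistics.

# Supplementary Material

## A The Hard Targets and Proof of Theorem 2(a)

We use three facts about orthant targets.

**Mass.** A standard Gaussian vector has $\chi=1$ with probability at least $0.99$, by a union bound over coordinates. Relative to the Gaussian, a mode therefore has weight at least $0.99\,e^{2d}2^{-d}$. Every other orthant has weight at most $2^{-d}$. Hence
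$$\pi_U(\mathcal R_U^c)\le\frac{2^d}{0.99\,e^{2d}}\le e^{-d}.$$

**Conditional law.** Given $\mathcal R_U$, the sign pattern is uniform on the modes and independent of the magnitudes. The magnitudes have a law $\lambda$ that does not depend on $W$, with density proportional to $e^{2d\chi}$ relative to the half-Gaussian.

**Queries.** The answer to a query at $\theta$, with all derivatives, is determined by $\theta$ and $W(\sigma(\theta))$. We may therefore let samplers query $W$ directly. Also $U(e_y)-U(0)-d/2=W(y)$, so we can install any tables by choosing $W\in[0,1)$ at their addresses.

For $L\in\{1,p\}$, define a random orthant target $\mathcal E_L$. The entries of $O_1,\dots,O_{12}$ are independent and uniform. Independently for each $s\in\mathbb F$, choose uniformly random distinct labels $a_{v,s}$, for $v\in\mathbb Z_L$. The modes are the state patterns $(s,a_{v,s},0)$. We call $s$ the *tag* of such a mode and $v$ its *layer*. With $z=F(s,u)$, set
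$$G(s,u,a)=\begin{cases}a_{v+1,z}&\text{if }a=a_{v,s}\text{ for some }v,\\0&\text{otherwise,}\end{cases}\qquad
H(s,u,a')=\begin{cases}a_{v-1,s}&\text{if }a'=a_{v,z}\text{ for some }v,\\0&\text{otherwise.}\end{cases}$$
At all remaining patterns, $W=0$.

By (2), the base move sends $(s,a_{v,s},0)$ to $(z,a_{v+1,z},0)$, and $z$ is uniform by Lemma 1. Let $\mathcal F$ be the support of $\mathcal E_1$.

*Proof of Theorem 2(a).* Let $U\in\mathcal F$ and $\theta\in\mathcal R_U$. In step 1, proposed magnitudes are accepted with probability at least $e^{2d(\chi-1)}$, where $\chi$ is evaluated at the proposal. So the kernel on magnitudes dominates $0.99\,\lambda$, and it preserves $\lambda$.

In step 3, the first base move leads to a uniformly random mode, where $U$ has the same value. That move is accepted. After $t\ge1$ steps, the sign pattern is therefore uniform on the modes and independent of the magnitudes, whose law is within $100^{-t}$ of $\lambda$. This gives the mixing bound.

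Three queries supply $U(0)$ and the values needed in steps 1 and 2. Each base move, together with the evaluation of $U$ that follows it, costs at most $13+2+1=16$ queries in expectation. From a mode, one base move is made.

It remains to count base moves from the other patterns. Since $B$ is doubly stochastic and the set of modes is closed, the set $\mathcal C$ of other patterns is also closed. By Kac's formula [13], the expected return times to a set $S\subset\mathcal C$, summed over starting points in $S$, are at most $|\mathcal C|$. At fixed magnitudes, $U$ varies by at most 1 over $\mathcal C$. Integrating against $e^{-\ell}d\ell$ shows that a stationary start in $\mathcal C$ makes at most $e$ base moves on average. Thus $q_U\le3+16(1+e^{1-d})\le20$. ∎

## B Proof of Theorem 2(b)

The proof has three parts.

- We describe an ideal experiment in which the sampler can only grow a tree from its starting mode.
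- We show that both $\mathcal E_1$ and $\mathcal E_p$ look like this experiment.
- We use reversibility on $\mathcal E_p$ to show that the sampler rarely leaves the root.

Let $T=\lfloor p^{1/25}\rfloor$. If the sampler asks for a $T$-th query, we stop it and call the run *slow*. Otherwise we append a query at the sign pattern of its output. There are thus at most $T$ queries.

Before answering a query to $G$ or $H$ at a witness $(s,u)$, we reveal the twelve entries $O_j(s,u_j)$ for free. Each table $O_j$ then has at most $T$ revealed entries. A witness is *complete* if its twelve entries have been revealed. A *collision* occurs if

- a complete witness hashes to the tag $s_0$ of the starting mode, or
- two complete witnesses with different first coordinates have the same hash.

### The ideal experiment

We maintain a rooted tree whose nodes are pairs (tag, label). Initially it has only a root $(s_0,a_0)$, drawn uniformly. The sampler starts at the pattern $(s_0,a_0,0)$, with magnitudes drawn from $\lambda$. Queries are answered by the following rules.

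1. A new entry of a table $O_j$ is uniform.
2. A state pattern $(s,a,b)$ is a mode if and only if $b=0$ and $(s,a)$ is a node.
3. For $G(s,u,a)$, let $z=F(s,u)$. If $(s,a)$ is not a node, return 0. Otherwise return the label of the node with tag $z$. If there is no such node, first create it as a child of $(s,a)$, with a fresh uniform label.
4. For $H(s,u,a')$, let $z=F(s,u)$. If $(z,a')$ is a node, return the label of its parent. Otherwise return 0.

All other patterns have $W=0$. The experiment is aborted at the first collision. Nothing in it depends on $L$.

By rule 3, nodes have distinct tags. Moreover, as long as there is no collision, the following holds:

$(\ast)$ If $(s,u)$ is complete and some node has tag $F(s,u)$, then that node is not the root, and its parent has tag $s$.

Indeed, the node is not the root because no complete witness hashes to $s_0$. It was therefore created by a complete witness with the same hash, and that witness must have first coordinate $s$.

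**Lemma 6.** *Let $L\in\{1,p\}$, $U\sim\mathcal E_L$ and $\theta\sim\pi_U$. The run from $\theta$ can be coupled with the ideal experiment so that the following holds with probability at least $1-\eta$, where $\eta=4/T$. There is no abort, the two runs agree, and each node at depth $j$ is a mode whose layer exceeds that of $\theta$ by $j$, modulo $L$.*

*Proof.* At a cost of $e^{-d}\le1/T$ in total variation, replace the law of $\theta$ by $\pi_U(\cdot\mid\mathcal R_U)$. The starting mode is then uniform, so its tag and label are distributed as in the ideal experiment.

Every query to a state pattern, to $G$ or to $H$ *names* one pair: respectively $(s,a)$, $(s,a)$ or $(F(s,u),a')$. Call the query *lucky* if this pair is the tag and label of a mode but is not a node.

Suppose there has been no collision and no lucky query, and that the current query is not lucky. If the named pair is not a node, the real answer agrees with the ideal one. If it is a node, $(\ast)$ and the definitions of $G$ and $H$ show that rules 2–4 give the real answer and preserve the statement about layers. The only exception is the label of a newly created child, which in the real run is the true label $a_{v+1,z}$. We bound the three possible sources of disagreement.

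*Collisions.* The modes are independent of the tables $O_j$, and the answers depend on these tables only through revealed entries. So each newly revealed entry is uniform given the past.

Number the revealed entries of each table in order of appearance. A complete witness is specified by one of at most $T^{12}$ tuples of these numbers. Fix two tuples, and consider the last of their entries to be revealed. Just before its value is drawn, all addresses and all other values in the two tuples are known. If the tuples form witnesses with different first coordinates, this entry occurs in exactly one of the two sums (1). The two hashes then agree with conditional probability $1/p$.

In the same way, a fixed tuple hashes to $s_0$ with probability at most $1/p$. A collision therefore has probability at most $(T^{24}+T^{12})/p\le2/T$.

*Lucky queries.* For each tag, the past reveals at most one label and excludes at most $T$ values. By symmetry, the unrevealed labels of that tag are uniformly random distinct elements among the remaining values. So each query is lucky with conditional probability at most $L/(p^3-T-1)\le2/p^2$.

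*New labels.* A new child has a tag for which no label has been revealed. Its real label is thus uniform on $\Lambda$ minus at most $T$ values. It can be coupled with a uniform label except with probability $T/p^3$.

Summed over $T$ queries, the last two contributions are at most $1/T$. The total, including the initial $1/T$, is at most $4/T$. ∎

### Using reversibility

In the ideal experiment, let $\alpha$ be the probability of a slow run without abort. Let $\beta$ be the probability that the run is neither slow nor aborted, and that its output pattern is $(s,a,0)$ for a node $(s,a)$ other than the root.

Take $U\sim\mathcal E_p$ and $\theta\sim\pi_U$, and let the real sampler run to completion. Let $E_+$ be the event that $\theta$ and $\theta'$ both lie in modes and that the layer increases by one of $1,\dots,T$, modulo $p$. Define $E_-$ in the same way with a decrease. Exchanging $\theta$ and $\theta'$ exchanges these events, so reversibility gives $\mathbb P(E_+)=\mathbb P(E_-)$.

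The tree has depth at most $T<p/2$. By Lemma 6, $\mathbb P(E_+)\ge\beta-\eta$. If the coupling succeeds and the run is not slow, the appended query shows that an output in a mode is a node, which rules out $E_-$. Thus $\mathbb P(E_-)\le\alpha+\eta$, and so
$$\beta\le\alpha+2\eta.\tag{5}$$

Now take $U\sim\mathcal E_1$. The output lies outside $\mathcal R_U$ with probability at most $e^{-d}$, by invariance. Lemma 6 and Markov's inequality give
$$\mathbb P\big(\sigma(\theta')\ne\sigma(\theta)\big)\le\alpha+\beta+\eta+e^{-d},\qquad \alpha\le\frac{\mathbb E\,q_U}{T}+\eta.\tag{6}$$
Combining (5) and (6), the probability of changing orthant is at most $(2\,\mathbb Eq_U+21)/T$ on average over $U$. Some $U\in\mathcal F$ therefore has probability at most $(2q_U+21)/T$. Since $T\ge2^{(d-19)/400}-1$, this proves (4) for large $d$. ∎

The inequalities (6) also hold for $\mathcal E_p$. This proves the claim about layered targets made after Theorem 2.

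## C Proof of Theorem 3

Choose uniformly random distinct labels $a_1,\dots,a_p$, and let the modes be the state patterns $(0,a_i,0)$. For a power of two $J\le p$, let $\varphi$ be a uniformly random $J$-to-one map from $\mathbb F$ onto $\{1,\dots,p/J\}$. Store the *list* $G(s,0,0)=a_{\varphi(s)}$, and set $W=0$ at all remaining patterns. Call this random target $\mathcal D_J$, and let $\mathcal F'$ be the support of $\mathcal D_1$.

For $U\in\mathcal F'$, draw $s$ uniformly and read the list at $s$. This takes one query, because $U(0)=0$ is known, and it yields a uniformly random mode. Draw the magnitudes from the known law $\lambda$. The result has law $\pi_U(\cdot\mid\mathcal R_U)$, which is within $e^{-d}$ of $\pi_U$.

For the lower bound, define $T$, slow runs and the appended query as in Section B. In the new ideal experiment, the starting label is uniform, and each new list entry is a fresh uniform label. A pattern $(0,a,0)$ is a mode exactly when $a$ is the starting label or has been returned by the list.

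Let $J\le2T$. After conditioning the start on $\mathcal R_U$, the real run on $\mathcal D_J$ can depart from the ideal one in three ways.

- A new list entry points to the starting mode or to a mode already returned. This has probability at most $TJ/(p-T)$ per query.
- An unrevealed label is guessed. This has probability at most $2/p^2$ per query.
- A new label fails to couple with a uniform one. This has probability at most $2T/p^3$ per query.

Since $T^{25}\le p$, these contributions sum to at most $1/T$ over the run. Including the conditioning, the coupling fails with probability at most $\eta'=2/T$.

Let $\alpha$ be the ideal probability of a slow run. Let $\beta$ be the ideal probability that the run is not slow and that its output is a mode other than the starting one. Such an output has been returned by the list.

Choose $J$ with $T\le J<2T$. Under $\mathcal D_J$, the listed modes have total mass at most $1/J$. Exactness therefore gives $\beta\le1/T+\eta'$.

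Under $\mathcal D_1$, the inequalities (6) hold with $\eta'$ in place of $\eta$. The average probability of changing orthant is thus at most $(\mathbb Eq_U+8)/T$, and (4) follows for some $U\in\mathcal F'$. ∎

## D Proof of Theorem 4

The proof has three parts.

- We write the time reversal as a sum of nonnegative terms, each depending on few values of $U$.
- We use Möbius inversion to bound the weight of a set of states by the weights of its proper subsets.
- We turn this bound into a rejection sampler that grows the set in stages.

Fix the current state $y$, and read $U(y)$. For $S\subset\mathcal X\setminus\{y\}$, define
$$A_S(U)=\sum_x e^{U(y)-U(x)}\,\mathbb P_U\big(\text{the run from }x\text{ evaluates exactly }S\cup\{y\}\text{ and returns }y\big).\tag{7}$$
Only states $x\in S\cup\{y\}$ contribute, and the event depends on $U$ only through its values on $S\cup\{y\}$. So $A_S$ depends only on those values. It vanishes when $|S|\ge q$. Exactness says that
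$$\sum_SA_S(U)=1\qquad\text{for every }U.\tag{8}$$
It suffices to draw each $S$ with probability $A_S(U)/M$, and otherwise to fail. We then choose $x$ in proportion to its term in (7). This returns $x$ with probability $K_U^*(y,x)/M$.

Let $U^R$ equal $U$ on $R\cup\{y\}$ and equal $U(y)$ elsewhere. For $R\subset V\subset\mathcal X\setminus\{y\}$, put
$$c(V,R)=\sum_{S\supset V}A_S(U^R),\qquad c(V)=c(V,V).$$
The number $c(V,R)$ can be computed from $U(y)$ and the values of $U$ on $R$. Also $c(\emptyset)=1$ and $A_V(U)\le c(V)$.

Let $V\ne\emptyset$. Apply (8) to each $U^R$ with $R\subset V$, and sum with signs $(-1)^{|V\setminus R|}$. If $S$ omits some $z\in V$, its terms cancel in pairs $R$ and $R\cup\{z\}$. What remains is $\sum_{R\subset V}(-1)^{|V\setminus R|}c(V,R)=0$, and hence
$$c(V)\le\sum_{R\subsetneq V}c(V,R).\tag{9}$$
Counting subsets of $S\setminus R$ gives, for $j\ge1$,
$$\sum_{V\supset R,\ |V\setminus R|=j}c(V,R)\le\binom qj\,c(R).\tag{10}$$

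Define $M_0=1$ and $M_k=\sum_{j=1}^k\binom qjM_{k-j}$. Then $M_k\le(2q)^k$ by induction, since $\sum_{j\ge1}2^{-j}/j!<1$.

For $k<q$, we construct a procedure $P_k$ that returns each $k$-element set $V$ with probability $c(V)/M_k$, and otherwise fails. The procedure $P_0$ returns $\emptyset$. For $k\ge1$, proceed as follows.

1. Choose $j\in\{1,\dots,k\}$ with probability $\binom qjM_{k-j}/M_k$. Run $P_{k-j}$ to obtain a set $R$, and fail if it fails.
2. Choose $V\supset R$ with $|V|=k$, with probability $c(V,R)/\big(\binom qjc(R)\big)$. These probabilities sum to at most 1 by (10). Fail with the remaining probability.
3. Read $U$ on $V\setminus R$. Return $V$ with probability $c(V)/\sum_{R'\subsetneq V}c(V,R')$, which is at most 1 by (9). Otherwise fail.

By induction, a given $V$ reaches step 3 with probability $\sum_{R\subsetneq V}c(V,R)/M_k$. It is therefore returned with probability $c(V)/M_k$. A zero denominator is met only with probability zero. The sets that are read are nested, so $P_k$ reads at most $k$ values besides $U(y)$.

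Let $M=\sum_{k<q}M_k\le2(2q)^{q-1}$. Choose $k$ with probability $M_k/M$, run $P_k$, and keep its output $V$ with probability $A_V(U)/c(V)$. Each $V$ is then obtained with probability $A_V(U)/M$, as required. One such attempt uses at most $q$ queries, and by (8) it succeeds with probability exactly $1/M$.

For (a), repeat attempts until one succeeds. The expected number of queries is at most $qM\le(2q)^q$.

For (b), make one attempt with probability $1/2$, and stay at $y$ if it fails. With probability $1/(2M)$, run the original sampler instead. With the remaining probability, stay at $y$. The resulting kernel is $(1-\frac1M)I+\frac1{2M}(K_U+K_U^*)$, which is reversible. ∎
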